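# Necessary and Sufficient Conditions for Computing Optimal Correlated Equilibria in Compact Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when a welfare-maximizing correlated equilibrium (CE) of a compactly represented game can be computed efficiently. Jiang and Leyton-Brown (2011) showed that it suffices to solve the *deviation-adjusted social welfare problem*, and asked whether this is also necessary. We prove that the two problems are polynomial-time equivalent for every representation that allows an extra player to be attached to each player by a bimatrix game. Without this hypothesis the equivalence can fail. We then settle the complexity of optimal CE in symmetric singleton congestion games, which the same paper left open and which Zhou, Nguyen and Xu (2022) conjectured to be NP-hard. With $n$ players and nonnegative, nondecreasing costs, the minimum social cost of a CE is NP-hard to approximate within $n^{1-\varepsilon}$, while a factor of $n$ is easy to achieve. Optimal coarse correlated equilibria and optimal pure Nash equilibria are tractable in these games. Finally, we extend the known algorithm for optimal coarse correlated equilibrium to a hierarchy of solution concepts, and so obtain optimal CE when the number of distinct cost functions is bounded.

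## 1 Introduction

In a correlated equilibrium (Aumann, 1974), a mediator draws a strategy profile and privately recommends an action to each player, and no player gains by ignoring her recommendation. The CE of a game are the solutions of a linear system with one variable per strategy profile. For a compactly represented game with many players, this system is exponentially large. One solution can nevertheless be found in polynomial time for most standard representations (Papadimitriou and Roughgarden, 2008; Jiang and Leyton-Brown, 2015).

We are concerned with finding the *best* CE, and also the best coarse correlated equilibrium (CCE). Papadimitriou and Roughgarden (2008) proved that optimal CE is NP-hard for many representations, and gave a sufficient condition for tractability for games with a concise reduced form. Jiang and Leyton-Brown (2011) gave a sufficient condition for arbitrary representations: it is enough to maximize a *deviation-adjusted social welfare* over pure profiles. They used it to compute optimal CE in tree polymatrix games and optimal CCE in symmetric singleton congestion games. Two of the questions they left open are the subject of this paper.

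1. Is their sufficient condition necessary?
2. Is optimal CE tractable in singleton congestion games? More generally, is there a class of games in which it is harder than optimal CCE?

Later work has narrowed these questions without answering them. Barman and Ligett (2015) gave an additive-approximation version of the sufficient condition. They also showed that, in general succinct games, it is NP-hard to beat the worst equilibrium, starting from games in which welfare maximization is already hard. Castiglioni, Celli, Marchesi and Gatti (2021) computed optimal CCE in symmetric network congestion games with affine costs. They proved that optimal CCE is NP-hard in singleton games when the players have different action sets.

The closest work is that of Zhou, Nguyen and Xu (2022), who studied singleton congestion games with nonnegative, nondecreasing costs. They gave polynomial-time algorithms for a constant number of resources. For many resources they proved that the dual separation problem is NP-hard, and conjectured that optimal CE is NP-hard in symmetric games (their Conjecture 1). As they explain, the usual reductions do not apply. Those reductions make the optimal CE a pure Nash equilibrium, and here the best pure equilibrium is easy to find (Ieong et al., 2005).

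In this article we answer both questions. For the first, we turn the sufficient condition into an equivalence (Theorem 1). Given a game and a vector of dual prices, we attach one *companion* to each player so that the optimal CE welfare of the new game equals the maximum deviation-adjusted welfare of the old one. The condition is therefore necessary for every representation closed under this operation. It is not necessary for all representations unless P = NP (Proposition 2). Converses of a similar kind are known for Bayesian persuasion (Bhaskar, Cheng, Ko and Swamy, 2016; Dughmi and Xu, 2017), where they are derived from the equivalence of optimization and separation. Ours is a direct construction.

For the second question, we prove the conjecture of Zhou, Nguyen and Xu in a strong form: the optimum cannot be approximated within $n^{1-\varepsilon}$ unless P = NP (Theorem 3). The exponent is tight. This gives a class of games in which the optimal outcome, the optimal pure equilibrium and the optimal CCE are tractable, but the optimal CE is not. On the positive side, Theorem 2 gives a family of algorithms whose first member is the CCE result of Jiang and Leyton-Brown. It yields optimal CE for any number of resources, provided they have a bounded number of distinct cost functions. We do not settle the special case of affine costs, which Zhou, Nguyen and Xu also highlight.

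## 2 Problem Formulation

A game has players $1,\dots,n$ with action sets $S_p$, and $m=\max_p|S_p|$. Player $p$ has utility $u^p_s$ at the pure profile $s$, and the social welfare is $w_s=\sum_p u^p_s$. We write $js_{-p}$ for $s$ with the action of $p$ replaced by $j$.

We assume that $n$ and $m$ are polynomial in the size of the representation, and that utilities are rational and computable in polynomial time. In particular, we can write down a bound $H\ge1$ on all $|u^p_s|$. To *compute* an equilibrium means to list its support and probabilities. Reductions are polynomial-time Turing reductions.

### 2.1 Correlated Equilibrium

For a distribution $x$ over pure profiles, put
$$(Ux)^p_{ij}=\sum_{s:\,s_p=i}\big(u^p_s-u^p_{js_{-p}}\big)x_s .$$

**Definition 1.** The distribution $x$ is a *CE* if $(Ux)^p_{ij}\ge0$ for all $p,i,j$. It is a *CCE* if $\sum_i(Ux)^p_{ij}\ge0$ for all $p,j$. An equilibrium is *optimal* if it maximizes $w^Tx$ among equilibria of its kind.

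**Definition 2 (Jiang and Leyton-Brown, 2011).** For a vector of prices $y=(y^p_{ij})\ge0$, the *deviation-adjusted social welfare* of $s$ is
$$\hat w_s(y)=\sum_p\Big[u^p_s+\sum_{j\in S_p}y^p_{s_p,j}\big(u^p_s-u^p_{js_{-p}}\big)\Big].$$
The *deviation-adjusted social welfare problem* takes a game, rational $y$ and a threshold $t$. It asks for a profile with $\hat w_s(y)>t$, if one exists. The prices are *coarse* if $y^p_{ij}$ does not depend on $i$. The coarse version of the problem allows only such prices.

For every distribution $x$,
$$\sum_s x_s\hat w_s(y)=w^Tx+y^TUx. \tag{1}$$
The last term is nonnegative if $x$ is a CE, and also if $x$ is a CCE and $y$ is coarse.

**Proposition 1 (Jiang and Leyton-Brown, 2011).** *For every representation, computing an optimal CE reduces to the deviation-adjusted social welfare problem. Computing an optimal CCE reduces to its coarse version.*

The proposition rests on the following consequence of the ellipsoid method, which we also use directly (Grötschel, Lovász and Schrijver, 1988, Chapter 6). Consider a feasible, bounded linear program with polynomially many rows and entries of polynomial bit length. An optimal solution of polynomial support can be found in polynomial time, given an oracle that returns a violated dual constraint whenever one exists.

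## 3 The Deviation-Adjusted Social Welfare Problem

We now prove a converse to Proposition 1.

**Definition 3.** A *companion extension* of a game $G$ adds, for each player $p$, a new player $p'$ and an explicitly listed bimatrix game $(a_p,b_p)$ between $p$ and $p'$. If the original players play $s$ and each $p'$ plays $\sigma_p$, then $p$ receives $u^p_s+a_p(s_p,\sigma_p)$ and $p'$ receives $b_p(s_p,\sigma_p)$.

For a representation $\mathcal R$, let $\mathcal R^+$ consist of the companion extensions of its instances. We call $\mathcal R$ *closed* if every instance of $\mathcal R^+$ can be rewritten in polynomial time as an instance of $\mathcal R$.

**Example 1.** A companion is a new leaf in the interaction graph. Hence polymatrix games and graphical games are closed. They remain closed when restricted to a family of graphs that is preserved by attaching leaves, such as trees, planar graphs or graphs of bounded treewidth. In a graphical game, the payoff table of $p$ grows only by the factor $|S_{p'}|$.

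To treat representations that are not closed, we allow one more term in the objective.

**Definition 4.** The *deviation-adjusted problem with bonuses* takes a game, prices $y\ge0$ and rational numbers $d_p(i)$ for $i\in S_p$. It asks for a profile attaining
$$V(y,d)=\max_s\Big[\hat w_s(y)+\sum_p d_p(s_p)\Big].$$

**Lemma 1.** *Given $G$, $y$ and $d$, we can construct in polynomial time a companion extension $G'$ whose optimal CE has welfare exactly $V(y,d)$. If $y$ is coarse, its optimal CCE also has welfare $V(y,d)$.*

*Proof.* The actions of $p'$ are the pairs $(i,k)\in S_p\times S_p$. The first coordinate is a guess of the action of $p$, and the second is an action to be subsidized. Let $M=2mH$ and
$$T_p(i,k)=M\Big(\mathbf 1[i=k]+\sum_j y^p_{ij}\big(\mathbf 1[i=k]-\mathbf 1[j=k]\big)\Big).$$
Let $\Lambda=1+2\max|T_p(i,k)|+2\max|d_p(i)|$, and define
$$a_p\big(h,(i,k)\big)=M\,\mathbf 1[h=k]-T_p(i,k)+d_p(i),\qquad b_p\big(h,(i,k)\big)=-\Lambda\,\mathbf 1[h\ne i].$$

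Extend $y$ to $G'$ by giving price zero to all constraints of the companions. This preserves coarseness. The subsidy $M\mathbf 1[h=k]$ contributes $T_p(h,k)$ to the deviation-adjusted welfare. The other two terms of $a_p$ do not depend on the action of $p$, so they enter unchanged. Writing $\sigma_p=(i_p,k_p)$, the deviation-adjusted welfare in $G'$ is therefore
$$\hat w'_{(s,\sigma)}(y)=\hat w_s(y)+\sum_p\Big[T_p(s_p,k_p)-T_p(i_p,k_p)+d_p(i_p)-\Lambda\mathbf 1[s_p\ne i_p]\Big]. \tag{2}$$
The bracket equals $d_p(s_p)$ when $i_p=s_p$. By the choice of $\Lambda$, it is smaller otherwise. So (2) never exceeds $V(y,d)$. By (1), no CE of $G'$ has welfare above $V(y,d)$, and neither does any CCE if $y$ is coarse.

For the matching lower bound, let $s^*$ attain $V(y,d)$. Let $\bar u_p$ be the average of $u^p_{ks^*_{-p}}$ over $k\in S_p$, and put
$$\pi_p(k)=\frac1{|S_p|}+\frac{\bar u_p-u^p_{ks^*_{-p}}}{M}.$$
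These numbers sum to one, and they are nonnegative because $M=2mH$. Let the original players play $s^*$, and let each $p'$ independently play $(s^*_p,k)$ with probability $\pi_p(k)$.

Each companion receives $0$, its largest possible payoff. If $p$ plays $h$, she receives $u^p_{hs^*_{-p}}+M\pi_p(h)=\bar u_p+M/|S_p|$ plus a term that does not depend on $h$. She is therefore indifferent among all her actions. So this distribution is a Nash equilibrium, hence a CE and a CCE, and every constraint with a nonzero price is tight. By (1) and (2), its welfare is $V(y,d)$. ∎

**Theorem 1.** *For every representation $\mathcal R$, the following problems are polynomial-time equivalent:*

- *(a) the deviation-adjusted problem with bonuses for $\mathcal R$;*
- *(b) computing an optimal CE for $\mathcal R^+$;*
- *(c) computing the welfare of an optimal CE for $\mathcal R^+$.*

*If $\mathcal R$ is closed, they are also equivalent to:*

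- *(d) the deviation-adjusted social welfare problem for $\mathcal R$;*
- *(e) computing an optimal CE for $\mathcal R$.*

*The same statements hold with CCE in place of CE and with coarse prices.*

*Proof.* Clearly (c) reduces to (b).

To reduce (b) to (a), it suffices by Proposition 1 to maximize the deviation-adjusted welfare of a companion extension. This quantity is linear in the utilities. It therefore has the form $\hat w_s(y)+\sum_p g_p(s_p,\sigma_p)$, where $y$ is the restriction of the prices to the original players and the tables $g_p$ are easy to compute. Set $d_p(i)=\max_{\sigma_p}g_p(i,\sigma_p)$, solve (a), and choose each $\sigma_p$ optimally.

To reduce (a) to (c), use Lemma 1 to evaluate $V(y,d)$ for any $d$. For a player $p$ and an action $i$, lower $d_p(i')$ by $1$ for all $i'\ne i$. The value is unchanged exactly when some maximizer has $s_p=i$. In that case the new maximizers are the old ones with $s_p=i$. Keeping one such change for each player in turn identifies a maximizer.

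If $\mathcal R$ is closed, then (b) reduces to (e). Moreover, (e) reduces to (d) by Proposition 1, and (d) reduces to (a) by taking $d=0$. Every step applies equally to CCE with coarse prices. ∎

The zero vector is coarse, and coarse prices are a special case of general ones. This gives the following ordering, which Proposition 1 alone does not provide.

**Corollary 1.** *For a closed representation, finding a welfare-maximizing pure profile reduces to computing an optimal CCE, which in turn reduces to computing an optimal CE.*

## 4 Singleton Congestion Games

A symmetric singleton congestion game has $n$ players and $m$ resources. Each player chooses one resource. If $c_a$ players choose $a$, each pays $\ell_a(c_a)$, and utility is negated cost. The input lists $\ell_a(1),\dots,\ell_a(n)$ for every $a$. The social cost of the *count vector* $c$ is $C(c)=\sum_a c_a\ell_a(c_a)$. We set $\ell_a(0)=0$ and $\ell_a(n+1)=\ell_a(n)$; these values only ever appear with coefficient zero.

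### 4.1 Identical Resources

These games show that the closure hypothesis in Theorem 1 cannot be dropped. The hardness half of the next statement is due to Zhou, Nguyen and Xu (2022, Proposition 1). We include a short proof.

**Proposition 2.** *If $\ell_a(t)=t$ for all $a$, an optimal CE can be computed in polynomial time, but the deviation-adjusted social welfare problem is NP-hard.*

*Proof.* A profile whose counts differ by at most one minimizes social cost and is a Nash equilibrium, so it is an optimal CE.

Now take a graph on the resources, with $m\ge n$. Let $y^p_{ab}=\lambda=1/(nm)$ if $ab$ is an edge, and $y^p_{ab}=0$ otherwise. Then
$$\hat w_s(y)=-\sum_a c_a^2+\lambda\sum_{\text{edges }ab}\big(c_a+c_b-(c_a-c_b)^2\big).$$
If some $c_a\ge2$, this is at most $-(n+2)+1$. Otherwise it equals $-n$ plus $2\lambda$ times the number of edges among the $n$ occupied resources. The maximum therefore reveals whether the graph has a clique of size $n$. ∎

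Thus hardness of the separation problem does not by itself imply hardness of optimal CE in these games.

### 4.2 Few Kinds of Resources

Let $\mathcal B$ be a partition of the resources into $k$ blocks. Call $x$ a *$\mathcal B$-equilibrium* if $\sum_{a\in B}(Ux)^p_{ab}\ge0$ for every player $p$, block $B$ and resource $b$. Here a player learns only the block of her recommendation before deciding whether to obey it. This is a $\Phi$-equilibrium in the sense of Greenwald and Jafari (2003). One block gives CCE, and singleton blocks give CE.

Put $\Delta_{aa}=0$ and
$$\Delta_{ab}(c)=c_a\big(\ell_b(c_b+1)-\ell_a(c_a)\big)\qquad(a\ne b).$$
The next lemma uses the cyclic symmetrization of Jiang and Leyton-Brown (2011).

**Lemma 2.** *A distribution over count vectors is induced by a $\mathcal B$-equilibrium if and only if $\sum_{a\in B}\mathbb E\Delta_{ab}\ge0$ for all $B$ and $b$. In particular, it is induced by a CE if and only if $\mathbb E\Delta_{ab}\ge0$ for all $a,b$.*

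*Proof.* We have $\sum_p(Ux)^p_{ab}=\mathbb E\Delta_{ab}$, which gives necessity. Conversely, realize each $c$ by one profile and apply a uniformly random cyclic shift to the players. Given $c$, each player then chooses $a$ with probability $c_a/n$. Hence $(Ux)^p_{ab}=\mathbb E\Delta_{ab}/n$ for every $p$. ∎

**Theorem 2.** *For arbitrary cost functions, an optimal $\mathcal B$-equilibrium can be computed in time $(n+1)^k$ times a polynomial in the input size. The same bound holds for an optimal CE if the resources have at most $k$ distinct cost functions.*

*Proof.* Minimize $\mathbb EC$ subject to the $km$ constraints of Lemma 2. To separate over the dual we must minimize
$$C(c)-\sum_{B,b}y_{Bb}\sum_{a\in B}\Delta_{ab}(c)$$
over count vectors, for given $y\ge0$. Let $B(a)$ be the block of $a$, and let $n_B=\sum_{a\in B}c_a$. The expression equals
$$\sum_a\Big[\Big(1+\sum_{b\ne a}y_{B(a)b}\Big)c_a\ell_a(c_a)-\Big(\sum_B y_{Ba}n_B-y_{B(a)a}c_a\Big)\ell_a(c_a+1)\Big].$$
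Enumerate the at most $(n+1)^k$ choices of the totals $n_B$. Once they are fixed, the $a$-th summand depends only on $c_a$. Each block is then optimized by dynamic programming over its resources and their running total. The ellipsoid method proves the first claim.

For the second, let $\mathcal B$ group the resources by cost function, and take an optimal distribution for $\mathcal B$. Its cost is a lower bound on the cost of any CE. Relabel the resources of each block by an independent uniformly random permutation. This preserves the cost and the constraints. Afterwards $\mathbb E\Delta_{ab}$, for $a\ne b$, depends only on $B(a)$ and $B(b)$. Each constraint is thus a sum of equal terms, and so every $\mathbb E\Delta_{ab}$ is nonnegative. By Lemma 2 we have an optimal CE.

It remains to keep the support small. The relabeling can be performed in at most $m$ independent stages, each choosing among at most $m$ transpositions, the identity included. A transposition within a block preserves $C$ and permutes the coordinates of $(\Delta_{ab})$. After each stage we may therefore replace the distribution by a basic solution with the same expectations of $C$ and of all $\Delta_{ab}$. Such a solution has at most $m^2+2$ points in its support. ∎

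### 4.3 Arbitrary Resources

Without a bound on $k$, the problem is essentially as hard to approximate as it could be.

**Theorem 3.** *Fix $\varepsilon>0$. In symmetric singleton congestion games with nonnegative, nondecreasing costs, it is NP-hard to approximate the minimum expected social cost of a CE within a factor of $n^{1-\varepsilon}$. In particular, computing an optimal CE is NP-hard.*

The proof is given in Appendix A. It has three ingredients. First, an outside resource behaves like the cheap link in Pigou's example: it is free for $N$ players, but one more player makes it costly for all of them. Second, a CE that rarely overloads it must keep every other resource on a prescribed set of loads with a prescribed mean. Since the loads sum to $n$, the set prescribed for one resource can encode a graph. Third, the constraints $\mathbb E\Delta_{ab}\ge0$ bound the *pairwise* probabilities of these loads. The prescribed means can be met within those bounds only if the graph contains a large biclique.

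The following standard greedy argument shows that the exponent is tight.

**Proposition 3.** *In these games, a CE whose social cost is at most $n$ times the optimum can be found in polynomial time.*

*Proof.* Sort the pairs $(a,t)$ with $1\le t\le n$ by $\ell_a(t)$, breaking ties in favor of smaller $t$. The first $n$ pairs define a count vector. Let $\lambda$ be the largest of their costs. Every player pays at most $\lambda$ and would pay at least $\lambda$ after deviating. So we have a pure equilibrium of cost at most $n\lambda$. Any count vector $c$ covers $n$ pairs $(a,t)$ with $t\le c_a$, and one of them costs at least $\lambda$. By monotonicity and nonnegativity, $C(c)\ge\lambda$. ∎

## 5 Conclusion and Open Problems

We have shown that the deviation-adjusted social welfare problem exactly captures the complexity of optimal CE for closed representations, and that its coarse version does the same for optimal CCE. For symmetric singleton congestion games we determined the approximability of optimal CE up to a factor of $n^{\varepsilon}$, and separated it from optimal CCE. Several questions remain.

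**Affine and convex costs.** Our reduction stores a graph in the irregularities of one cost function. It says nothing about affine or convex costs, for which the complexity of optimal CE remains open.

**Dependence on the number of blocks.** Can the factor $(n+1)^k$ in Theorem 2 be replaced by a function of $k$ alone?

**Representations that are not closed.** For these, Theorem 1 characterizes $\mathcal R^+$ but not $\mathcal R$. Is there a natural combinatorial problem that is equivalent to optimal CE for every representation?

## A Proof of Theorem 3

We reduce from Balanced Complete Bipartite Subgraph, which is NP-complete (Garey and Johnson, 1979, problem GT24; Johnson, 1987). Pad the two sides to the same size $\nu$ with isolated vertices, and let $F\subseteq[\nu]^2$ be the set of non-edges. Given $1\le\kappa\le\nu$, the problem asks for a *solution*: sets $X,Y\subseteq[\nu]$ with $|X|=|Y|=\kappa$ and $(X\times Y)\cap F=\emptyset$. Put
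$$K=\nu+2,\qquad D=K^2,\qquad T=\frac{\nu(\nu+1)}2,\qquad q=\frac1{4K},\qquad\theta=\frac1{4K^2}.$$

### A.1 The Game

There is an *outside* resource $o$, and a set $\Gamma$ of $2\nu+2$ other resources. Each $a\in\Gamma$ has a set $P_a$ of *permitted loads* and a *target mean* $\mu_a$.

**Switches.** All but one of the resources in $\Gamma$ are *switches*. A switch has $P_a=\{L_a,L_a+W_a\}$ and $\mu_a=L_a+p_aW_a$, with the following parameters. We call its two permitted loads *low* and *high*.

| Switch $a$ | $L_a$ | $W_a$ | $p_a$ |
|---|---|---|---|
| row $\alpha_i$, $i\in[\nu]$ | $D+i$ | $2K(D+i)$ | $q$ |
| column $\beta_j$, $j\in[\nu]$ | $2KD^2(D+j)$ | $2KD^2(D+j)$ | $1-q$ |
| flag $\gamma$ | $2KD^4$ | $2KD^4$ | $(\lvert F\rvert+1)\theta$ |

A *setting* $(X,Y,\varphi)$ consists of the set $X$ of high rows, the set $Y$ of **low** columns, and a bit $\varphi$ that is $1$ when the flag is high. The total load on the switches is then $\sum_aL_a+2KQ$, where
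$$Q=\sum_{i\in X}(D+i)+D^2\sum_{j\notin Y}(D+j)+\varphi D^4$$
is the *code* of the setting. As in the textbook reduction to Subset Sum, there are no carries, because $\nu\le T<D$. Thus $Q<2D^4$, and its base-$D$ digits, least significant first, are
$$(e_0,e_1,e_2,e_3,e_4)=\Big(\sum_{i\in X}i,\ \ |X|,\ \ T-\sum_{j\in Y}j,\ \ \nu-|Y|,\ \ \varphi\Big).$$

**The checker.** Call an integer in $[0,2D^4)$ *accepted* if its digits satisfy at least one of the following:

1. $e_4=0$;
2. $e_1=\nu-e_3=1$ and $(e_0,T-e_2)\in F$;
3. $e_1=\nu-e_3=\kappa$.

The code of a setting is therefore accepted exactly when $\varphi=0$, or $X\times Y$ is a single pair of $F$, or $|X|=|Y|=\kappa$. The remaining resource $\omega\in\Gamma$ is the *checker*. With sums running over the switches, define
$$n_0=\sum_aL_a+8KD^4,\qquad P_\omega=\{2K(4D^4-Q):Q\text{ accepted}\},\qquad\mu_\omega=n_0-\sum_a\mu_a .$$
Both $\mu_\omega$ and the elements of $P_\omega$ lie in $(4KD^4,8KD^4]$. The value $8KD^4$ is permitted, and corresponds to the setting $(\emptyset,[\nu],0)$. We record that $8K^9\le n_0=O(K^9)$, that $\sum_{a\in\Gamma}\mu_a=n_0$, and that $1\le\mu_a\le\max P_a\le n_0$ for all $a\in\Gamma$.

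**Costs.** The game has $n=n_0+N$ players, where $N\ge n_0$ is chosen at the end. Let $\delta=1/n_0$ and $R=n_0^2/\theta$. For $t\ge1$ put
$$\rho_a(t)=1-\frac{\mu_a-\delta\,\mathbf 1[t\notin P_a]}{t}.$$
If $a\in\Gamma$ is not a column, let $r_a(t)=\rho_a(t)$ for $t\le\max P_a$, and $r_a(t)=R$ for larger $t$. If $a$ is a column and $W=W_a$, let
$$r_a(t)=\begin{cases}\rho_a(t)&t\le W,\\ \max\{\rho_a(t),\,q-\tfrac12\}&W<t\le2W,\\ q&t=2W+1,\\ R&t>2W+1.\end{cases}$$
The cost functions are
$$\ell_a(t)=n_0+r_a(t)\quad(a\in\Gamma),\qquad\ell_o(t)=n_0\,\mathbf 1[t>N].$$
We read $t\,r_a(t)$ as $0$ when $t=0$.

**Lemma 3.** *For every $a\in\Gamma$:*

- *(i) $r_a$ is nondecreasing, with values in $[-n_0,R]$. So all costs are nonnegative and nondecreasing.*
- *(ii) $t\,r_a(t)\ge t-\mu_a+\delta\mathbf 1[t\notin P_a]$ for all $t\ge0$, with equality for $t\in P_a$.*
- *(iii) If $a$ is a column, then $r_a(W+1)=q-\frac12$ and $r_a(2W+1)=q$.*

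*Proof.* (i) If $t+1\le n_0$, then $\delta(t+1)\le1\le\mu_a$. Hence
$$\rho_a(t)\le1-\frac{\mu_a-\delta}t\le1-\frac{\mu_a}{t+1}\le\rho_a(t+1).$$
Also $-n_0\le\rho_a\le1$. For a column, $\mu_a=(2-q)W$, so $r_a(2W)=\rho_a(2W)=q/2<q$. The claim follows.

(ii) The inequality is an equality wherever $r_a=\rho_a$, which includes every permitted load. It also holds wherever $r_a\ge\rho_a$, and at $t=0$ because $\mu_a\ge\delta$. The only other case is $t=2W+1$ for a column. There $tq-(t-\mu_a)=qW+q-1\ge\delta$, since $qW\ge2$.

(iii) The inequality $\rho_a(W+1)\le q-\frac12$ rearranges to $W/2\ge\frac32-q+\delta$, which holds. The second value is part of the definition. ∎

Call a count vector *regular* if $c_o=N$ and $c_a\in P_a$ for all $a\in\Gamma$. When $c_o=N$, the loads on $\Gamma$ sum to $n_0$, so a setting with code $Q$ leaves load $2K(4D^4-Q)$ on the checker. Regular vectors therefore correspond exactly to settings with accepted codes.

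On a regular vector, let $\xi_i=\mathbf 1[i\in X]$ and $\zeta_j=\mathbf 1[j\in Y]$. On all other vectors, set $\xi_i=\zeta_j=\varphi=0$. By Lemma 3(iii) and $2Kq=\frac12$, every regular vector satisfies
$$r_{\beta_j}(c_{\beta_j}+1)=q-\tfrac12\zeta_j, \tag{3}$$
$$c_{\alpha_i}\,r_{\beta_j}(c_{\beta_j}+1)=(D+i)\big(q+\tfrac12\xi_i-\tfrac12\zeta_j-K\xi_i\zeta_j\big). \tag{4}$$

### A.2 Instances with a Solution

**Lemma 4.** *If there is a solution $(X^*,Y^*)$, the game has a CE of social cost $n_0^2$.*

*Proof.* Give probability $\theta$ to each of the following settings:

- $(\{i\},\{j\},1)$, for every $(i,j)\in F$;
- $(X^*,Y^*,1)$;
- $(\emptyset,[\nu],0)$.

So far, each event $i\in X$ or $j\in Y$ has probability at most $(\nu+2)\theta=q$. Raise each to exactly $q$ using the settings $(\{i\},\emptyset,0)$ and $(\emptyset,\{j\},0)$. The mass used is at most $(\nu^2+2)\theta+2\nu q\le\frac34$. Put the remainder on $(\emptyset,\emptyset,0)$.

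All these settings have accepted codes, so they define a distribution over regular vectors. It has three properties.

- $\mathbb Ec_a=\mu_a$ for all $a\in\Gamma$. For switches this holds by construction, and for $\omega$ it holds because the loads on $\Gamma$ sum to $n_0$.
- $\mathbb E\,\xi_i\zeta_j\le\theta$ for all $i,j$, because $X^*\times Y^*$ avoids $F$.
- Every $b\in\Gamma$ has load $\max P_b$ with probability at least $\theta$.

By Lemma 3(ii), $\mathbb E[c_ar_a(c_a)]=0$ for all $a\in\Gamma$. Players on $o$ pay nothing, so the social cost is $n_0^2$.

We now verify the conditions of Lemma 2. Since $\ell_o(N)=0$, we have $\Delta_{ob}\ge0$. Since $\ell_o(N+1)=n_0$, we have $\mathbb E\Delta_{ao}=0$ for $a\in\Gamma$. For distinct $a,b\in\Gamma$, we have $\mathbb E\Delta_{ab}=\mathbb E[c_ar_b(c_b+1)]$, and there are three cases.

*Case 1: $b$ is not a column.* With probability at least $\theta$ we have $r_b(c_b+1)=R$. Also $1\le c_a\le n_0$ and $r_b\ge-n_0$ always. So $\mathbb E\Delta_{ab}\ge\theta R-n_0^2=0$.

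*Case 2: $b=\beta_j$ and $a$ is not a row.* Here $\max P_a\le2\min P_a$, so $\mathbb E[c_a\zeta_j]\le q\max P_a\le2q\,\mathbb Ec_a$. By (3), $\mathbb E\Delta_{ab}\ge0$.

*Case 3: $b=\beta_j$ and $a=\alpha_i$.* By (4), $\mathbb E\Delta_{ab}=(D+i)K(\theta-\mathbb E\,\xi_i\zeta_j)\ge0$. ∎

### A.3 Instances without a Solution

**Lemma 5.** *If there is no solution, every CE satisfies $\Pr[c_o>N]\ge n_0^{-6}$.*

*Proof.* Fix a CE. Let $\eta=\Pr[c_o>N]$ and $\tau=3n_0^3\eta$. Let $Z=\sum_{a\in\Gamma}c_a=n-c_o$. Since $Z<n_0$ exactly when $c_o>N$, we have $\mathbb E(n_0-Z)^+\le n_0\eta$.

*Step 1: irregular vectors are rare.* Since $\ell_o\le n_0$, the constraint $\mathbb E\Delta_{ao}\ge0$ gives $\mathbb E[c_ar_a(c_a)]\le0$. By Lemma 3(ii),
$$\mathbb Ec_a+\delta\Pr[c_a\notin P_a]\le\mu_a\qquad(a\in\Gamma). \tag{5}$$
Summing over $\Gamma$ gives
$$\mathbb E(Z-n_0)^++\delta\sum_{a\in\Gamma}\Pr[c_a\notin P_a]\le\mathbb E(n_0-Z)^+\le n_0\eta .$$
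Let $I$ be the event that $c$ is not regular. Since $Z$ is an integer and $\delta\le1$,
$$\Pr[I]\le\eta+\Pr[Z>n_0]+\sum_{a\in\Gamma}\Pr[c_a\notin P_a]\le\eta+n_0\eta/\delta\le2n_0^2\eta\le\tau .$$
It follows that
$$\mathbb E[Z\mathbf 1_I]\le n_0\Pr[I]+\mathbb E(Z-n_0)^+\le\tau. \tag{6}$$
By (5), the differences $\mu_a-\mathbb Ec_a$ are nonnegative. Their sum is $\mathbb E(n_0-Z)\le n_0\eta$, so
$$\mu_a-\tau\le\mathbb Ec_a\le\mu_a. \tag{7}$$

*Step 2: the switches have nearly the intended marginals.* For a switch $a$, let $h_a$ be the probability that $c$ is regular and $a$ is high. By (6) and (7),
$$\mu_a-2\tau\le L_a(1-\Pr[I])+W_ah_a\le\mu_a .$$
Thus $-2\tau\le W_a(h_a-p_a)\le L_a\tau$. Since $W_a\ge\max\{2,L_a\}$, we get $|h_a-p_a|\le\tau$. Using $\mathbb E\zeta_j=1-\Pr[I]-h_{\beta_j}$, we conclude that
$$\mathbb E\xi_i\le q+\tau,\qquad\mathbb E\zeta_j\ge q-2\tau,\qquad\mathbb E\varphi\ge(|F|+1)\theta-\tau. \tag{8}$$

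*Step 3: pairwise probabilities are small.* The constraint $\mathbb E\Delta_{\alpha_i\beta_j}\ge0$, Lemma 3(ii) and (7) give
$$\mathbb E\big[c_{\alpha_i}r_{\beta_j}(c_{\beta_j}+1)\big]\ge\mathbb E\big[c_{\alpha_i}r_{\alpha_i}(c_{\alpha_i})\big]\ge\mathbb Ec_{\alpha_i}-\mu_{\alpha_i}\ge-\tau .$$
By (6), irregular vectors contribute at most $R\tau$ to the left side. By (4) and (8), regular vectors contribute at most $(D+i)\big(q+\frac32\tau-K\,\mathbb E\,\xi_i\zeta_j\big)$. Since $D+i\ge1$,
$$q+\tfrac32\tau-K\,\mathbb E\,\xi_i\zeta_j\ge-(R+1)\tau .$$
As $q=K\theta$, $K\ge3$ and $R\ge2$, this implies
$$\mathbb E\,\xi_i\zeta_j\le\theta+R\tau. \tag{9}$$

*Step 4: counting.* Suppose $\varphi=1$, so that the vector is regular and its code is accepted. Then either $X\times Y$ is a single pair of $F$, or $|X|=|Y|=\kappa$. Since there is no solution, $X\times Y$ meets $F$ in both cases. Hence $\varphi\le\sum_{(i,j)\in F}\xi_i\zeta_j$ on every count vector. Taking expectations and using (8) and (9),
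$$(|F|+1)\theta-\tau\le|F|(\theta+R\tau).$$
Therefore $\theta\le(\nu^2R+1)\tau\le K^2R\tau$. Substituting the values of $R$, $\tau$ and $\theta$ gives
$$\eta\ge\frac{\theta^2}{3K^2n_0^5}=\frac1{48K^6n_0^5}\ge n_0^{-6},$$
where the last step uses $n_0\ge8K^9$ and $K\ge3$. ∎

### A.4 The Gap

Fix an integer $h\ge\max\{2,8/\varepsilon\}$. Take $n=n_0^h$, so that $N=n-n_0>n/n_0$ and $N\ge n_0$. Since $n_0=O(K^9)$, and $P_\omega$ is found by testing $2D^4$ integers, the game can be written down in polynomial time.

If there is a solution, some CE has cost $n_0^2$ by Lemma 4. Suppose there is none. Whenever $c_o>N$, the players on $o$ pay more than $Nn_0$ in total, and all other costs are nonnegative. By Lemma 5, every CE then has cost at least
$$\frac{N}{n_0^5}>\frac{n}{n_0^6}=n^{1-8/h}\,n_0^2\ge n^{1-\varepsilon}\,n_0^2 .$$
An $n^{1-\varepsilon}$-approximation would distinguish the two cases. This proves Theorem 3. ∎
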